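\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\T}{\mathrm T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Extremal hexagons and the order $(3,27)$]
{The algebra of an extremal generalized hexagon\\
and the uniqueness of the hexagon of order $(3,27)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

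\begin{document}

\begin{abstract}
We prove that the generalized hexagon of order $(3,27)$ is unique: it is
the dual twisted triality hexagon of the group ${}^3D_4(3)$.  No
automorphism, embedding, or subhexagon is assumed.  The proof uses a
commutative algebra attached to any hexagon of order $(s,s^3)$.
Multiplication by a point induces isometries between the summands
determined by a line.  For $s=3$ these isometries preserve the cubic form
of the algebra, and this forces all lines to be regular.

For arbitrary $s\geq3$ we obtain a quintic inequality for the
intersection sizes of traces, with equality at every point precisely for
the twisted triality hexagons.  The arguments use no computer.  Ronan's
characterization and the classification of finite Moufang hexagons
supply the final identification.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

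All geometries in this paper are finite.  A \emph{generalized hexagon of
order $(s,t)$} is a point-line geometry with $s+1$ points on each line
and $t+1$ lines through each point, whose incidence graph has diameter
$6$ and girth $12$.  It is \emph{thick} if $s,t\geq2$.  Haemers and Roos
\cite{HR} proved that a thick hexagon satisfies $t\leq s^3$, and the
hexagon is called \emph{extremal} if $t=s^3$.  The known extremal
hexagons are the duals $\T(q,q^3)$ of the twisted triality hexagons
$\T(q^3,q)$, constructed by Tits~\cite{Tits} for every prime power $q$.

It is a long-standing problem whether these hexagons are determined by
their order.  The answer has been known only for $q=2$.  We settle the
case $q=3$.  Starting from the incidence axioms, we construct an algebra
and deduce from its cubic form that every line is distance-$2$-regular.
The theory of Moufang hexagons is first needed in
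Section~\ref{sec:identification}, after regularity has been established.

\paragraph{\textbf{The algebra and the tensor criterion.}}
The points of an extremal hexagon can be represented by unit vectors in
the eigenspace for the smallest eigenvalue of the collinearity graph.
The third moment of these vectors defines a commutative product.  This
is a Norton algebra in the sense of Cameron, Goethals, and
Seidel~\cite{CGS}.  Terwilliger~\cite{Terwilliger} gave a formula for
such products in any $Q$-polynomial distance-regular graph; we derive the
form needed here directly.  The decomposition of the space at a line is
the equality case of the rank argument of Haemers and Roos.

Our use of the algebra follows H\"ohn's construction of the Fischer
groups from the Conway--Parker algebra
\cite[Sections~2.3--2.6]{HoehnFischer}.  There, multiplication by a root
gives an isometry, and a quintic contraction shows that this isometry
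preserves the cubic form.  Equality in a dimension bound characterizes
the distinguished vectors intrinsically, so the isometry permutes them.
H\"ohn starts from an explicit multiplication table and obtains an
existence proof.  We apply the same plan to an unknown geometry and
obtain a uniqueness proof.  Our isometries act between proper subspaces,
on each of which the cubic form is known in advance and determines the
points.

\paragraph{\textbf{Earlier results.}}
Cohen and Tits~\cite{CT} classified the thick hexagons with three points
on a line in 1985.  In particular they proved uniqueness for the order
$(2,8)$.  H\"ohn~\cite{HoehnHexagon} recently reproved that result
through an even lattice of rank $26$, and recovered the traceless Albert
product from the third moment of the $819$ points.  To our knowledge,
the thick hexagons of a given order have not been classified for any
order other than $(2,2)$, $(2,8)$, and $(8,2)$.

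For larger $s$, the known characterizations assume additional structure.
Ronan characterized the Moufang hexagons by regularity~\cite{Ronan}, and
the twisted triality hexagons among the extremal ones by the regulus
condition~\cite{RonanNote}.  De Kaey, Offer, and Van
Maldeghem~\cite{DOV} assume a classical subhexagon whose long root
elations extend, with $q$ prime to $3$.  Bishnoi and De
Bruyn~\cite[final section, question~(4)]{BDB} asked whether a hexagon of
order $(q,q^3)$ containing the dual split Cayley hexagon must be
$\T(q,q^3)$, and reported that their methods did not decide $q=3$.  Our
theorem answers this case, and does not need the subhexagon.  A
combinatorial characterization of extremality itself is due to De
Bruyn~\cite{DeBruyn}.  In a different setting, Bondarenko and
Radchenko~\cite{BR} used a Euclidean representation to produce
symmetries of an unknown strongly regular graph.

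\paragraph{\textbf{Outline.}}
Section~\ref{sec:algebra} constructs the algebra and computes its cubic
form on the span of the neighbours of a point.
Section~\ref{sec:transport} defines the isometries, which we call
transports, and shows that a line is regular if its transports preserve
the cubic form.  We verify this condition for $s=3$ and identify the
hexagon.  In Section~\ref{sec:traces}, for arbitrary $s$, we express the
obstruction to the condition as a squared norm and evaluate it as a
quintic sum over pairs of traces.  This also gives a second proof for
$s=3$.  Appendix~\ref{app:values} contains the polynomial calculation
used there.

In the following statement, the \emph{trace} $u^p$ of two points $u,p$
at distance three in the collinearity graph is the set of neighbours of
$u$ at distance two from $p$.  It has one point on each line through $u$.

\begin{maintheorem}
Let $\Scal$ be a generalized hexagon of order $(s,s^3)$ with $s\geq3$.
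\begin{enumerate}[label=\textup{\Alph*.},leftmargin=2.8em]
\item The points of $\Scal$ span a commutative Euclidean algebra of
dimension $s^5-s^3+s$ with a symmetric cubic form $\Phi$.  Each line
determines $s+1$ mutually orthogonal subspaces, and multiplication by
the points adjacent to the line induces isometries between them.
\item These isometries all preserve $\Phi$ if and only if $s$ is a prime
power and $\Scal\cong\T(s,s^3)$.
\item For $s=3$ they always preserve $\Phi$.  Hence there is exactly one
generalized hexagon of order $(3,27)$, and exactly one of order $(27,3)$,
up to isomorphism.
\item At every point $u$, the $s^9$ traces $u^p$, counted with
multiplicity, form an orthogonal array of strength four.  They satisfy
\[
                 \sum_{p,p'}Q\bigl(|u^p\cap u^{p'}|\bigr)\geq0,
\]
where
\[
 Q(a)=(a-1)(a-s^2+s-1)(a-s^2-1)(a-s^2-s-1)(s^3+1-a).
\]
Equality holds for every $u$ if and only if $s$ is a prime power and
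$\Scal\cong\T(s,s^3)$.
\end{enumerate}
\end{maintheorem}

\paragraph{\textbf{Larger orders.}}
For $s\geq4$, parts B and D characterize the known extremal hexagons.
We do not prove that every extremal hexagon with $s\geq4$ satisfies
these conditions.

\section*{Global notation}
From now on $\Scal$ has order $(s,t)$ with $t=s^3$ and $s\geq3$.  Lines
are regarded as sets of points.

{\small
\begin{description}[style=multiline,leftmargin=3.4cm,labelwidth=2.9cm,
  itemsep=.25ex,parsep=0pt,topsep=.6ex]
\item[$d(x,y)$] the distance in the collinearity graph.
\item[$\Gamma_i(x)$] the set of points at distance $i$ from $x$.
\item[$xy$] the line through two collinear points.
\item[$\pi_L(p)$] the point of the line $L$ nearest to $p$.
\item[$\Delta(x,L)$] the set $\Gamma_1(x)\setminus L$, for $x\in L$.
\item[$V$, $\ip{\ }{\ }$] the Euclidean space spanned by the points.
\item[$a\otimes a$] as an operator, the map $b\mapsto\ip ab\,a$.
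\item[$V_L$, $P_L$] the span of $L$ and the orthogonal projection onto it.
\item[$V_x$, $P_x$] the span of $\{x\}\cup\Gamma_1(x)$ and the orthogonal
  projection onto it.
\item[$H_x$] the orthogonal complement of $V_x$.
\item[$u_x$] the vector $u+x/s$, for $u\in\Gamma_1(x)$.
\item[$W_{x,L}$] the span of the $u_x$ with $u\in\Delta(x,L)$.
\item[$*$, $\Phi$] the product and the form $\Phi(a,b,c)=\ip{a*b}{c}$;
  we abbreviate $\Phi(h,h,h)$ to $\Phi(h)$.
\item[$\tau_u^{yz}$] the transport from $W_{y,L}$ to $W_{z,L}$ defined
  by $u$.
\end{description}
}

\section{The algebra of an extremal hexagon}\label{sec:algebra}

\subsection{The Euclidean model and the decomposition at a line}

We use the following immediate consequences of the axioms.  A line $L$
has a unique point $\pi_L(p)$ nearest to a given point $p$, and its other
points are one step further from $p$.  Two points at distance two have a
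unique common neighbour.  The ends of a path of length three using three
different lines are at distance three.  There are $(s+1)(s^8+s^4+1)$
points, and $|\Gamma_3(x)|=s^9$.

The first lemma is standard; see \cite[Chapters~4 and~6]{BCN}.

\begin{lemma}\label{lem:model}
The points can be identified with unit vectors spanning a Euclidean
space $V$ of dimension $s^5-s^3+s$, in such a way that
\begin{equation}
                      \ip xy=(-1/s)^{d(x,y)}.             \label{eq:gram}
\end{equation}
The linear relations among the points are generated by the relations
$\sum_{x\in L}x=0$, one for each line $L$.  Moreover
\begin{equation}
   \sum_p p\otimes p=\lambda I,\qquad
   \lambda=\frac{(s+1)(s^4+s^2+1)}{s}.                    \label{eq:frame}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of real functions on the points which sum
to zero on every line.  For $f\in\mathcal N$, summation along the lines
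leading away from $x$ shows that the sums of $f$ over
$\Gamma_0(x),\dots,\Gamma_3(x)$ are
\begin{equation}
   f(x),\qquad -(t+1)f(x),\qquad t(t+1)f(x),\qquad -t^2f(x).
                                                          \label{eq:spheres}
\end{equation}
In the last step, each point of $\Gamma_2(x)$ lies on $t$ outgoing lines,
and each point of $\Gamma_3(x)$ is reached $t+1$ times.

Let $G$ be the symmetric matrix with entries $(-1/s)^{d(x,y)}$.  Its
columns belong to $\mathcal N$.  By \eqref{eq:spheres} it acts on
$\mathcal N$ as the scalar
\[
       1+\frac{t+1}{s}+\frac{t(t+1)}{s^2}+\frac{t^2}{s^3}=\lambda.
\]
Thus $G/\lambda$ is the orthogonal projection onto $\mathcal N$.  It
follows that $G$ is a Gram matrix of rank
$\operatorname{tr}G/\lambda=s(s^4-s^2+1)$.  Its kernel
$\mathcal N^\perp$ is spanned by the characteristic functions of the
lines, and $G^2=\lambda G$ gives \eqref{eq:frame}.
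\end{proof}

The points of a line $L$ are the vertices of a regular simplex centred
at $0$.  Hence $\dim V_L=s$, and
\begin{equation}
   P_L=\frac{s}{s+1}\sum_{y\in L}y\otimes y,\qquad
   P_Lp=\ip{p}{\pi_L(p)}\,\pi_L(p)                        \label{eq:PL}
\end{equation}
for every point $p$.  The second formula holds because both sides have
the same scalar products with the points of $L$.

For $u\in\Gamma_1(x)$, the vector $u_x=u+x/s$ is orthogonal to $x$.  By
\eqref{eq:gram},
\begin{equation}
 \ip{u_x}{v_x}=\frac{s+1}{s^2}\cdot
 \begin{cases}
   s-1,&u=v,\\
   -1,&u\ne v,\ xu=xv,\\
   0,&xu\ne xv.
 \end{cases}                                              \label{eq:local-gram}
\end{equation}
For a line $M$ through $x$, put $V_{x,M}=V_M\cap x^\perp$.  The $s$
vectors $u_x$ with $u\in M\setminus\{x\}$ sum to zero and span this space
of dimension $s-1$.  We obtain orthogonal decompositions
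\begin{equation}
   V_x=\R x\oplus\bigoplus_{M\ni x}V_{x,M}=V_L\oplus W_{x,L},
   \qquad
   W_{x,L}=\bigoplus_{\substack{M\ni x\\ M\ne L}}V_{x,M},  \label{eq:Vx}
\end{equation}
for every line $L$ through $x$.

\begin{proposition}[Line decomposition]\label{prop:line}
For every line $L$ and every $x\in L$ there are orthogonal decompositions
\begin{equation}
   V=V_L\oplus\bigoplus_{y\in L}W_{y,L},\qquad
   H_x=\bigoplus_{y\in L\setminus\{x\}}W_{y,L}.           \label{eq:line}
\end{equation}
In particular,
\begin{equation}
                     \sum_{y\in L}P_y=I+sP_L.             \label{eq:sumP}
\end{equation}
\end{proposition}

\begin{proof}
Let $y,z\in L$ be distinct, $v\in\Delta(y,L)$, and $w\in\Delta(z,L)$.
Then $d(v,w)=3$ and $d(v,z)=d(y,w)=2$, so
\[
             \ip{v_y}{w_z}=-s^{-3}+2s^{-3}-s^{-3}=0.
\]
Together with \eqref{eq:Vx}, this shows that the summands are orthogonal.
Their dimensions add up to
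\[
                s+(s+1)t(s-1)=s^5-s^3+s=\dim V.
\]
This proves the first decomposition.  The other assertions follow from
$V_y=V_L\oplus W_{y,L}$.
\end{proof}

We record two consequences.  If $h\in H_x$ and $y\in L\setminus\{x\}$,
then $P_yh$ is the component of $h$ in $W_{y,L}$.  If $d(u,y)=2$ and $x$
is the common neighbour, then $y_x\in W_{x,xu}\subseteq H_u$, and
therefore
\begin{equation}
                            P_uy=-x/s.                    \label{eq:dist2}
\end{equation}

\subsection{The product and its cubic form}

For a point $x$ define the self-adjoint operator
\begin{equation}
                 R_x=(s+1)P_x-I-s^2\,x\otimes x.          \label{eq:R}
\end{equation}
It acts as $s$ on $V_x\cap x^\perp$ and as $-1$ on $H_x$.

\begin{proposition}[Symmetric cubic]\label{prop:cubic}
The assignment $x\mapsto R_x$ extends to a linear map on $V$.  Put
$a*b=R_ab$.  Then $\Phi(a,b,c)=\ip{a*b}{c}$ is a symmetric trilinear
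form.  In particular $*$ is commutative.
\end{proposition}

\begin{proof}
By \eqref{eq:PL} and \eqref{eq:sumP},
\[
 \sum_{x\in L}R_x=(s+1)(I+sP_L)-(s+1)I-s(s+1)P_L=0.
\]
Lemma~\ref{lem:model} now gives the linear extension.

By \eqref{eq:Vx}, $P_x=\sum_{M\ni x}P_M-t\,x\otimes x$.  Using
\eqref{eq:frame} and \eqref{eq:PL}, we can therefore write
\[
                    R_x=\sum_pF_{xp}\,p\otimes p,
\]
where $F_{xp}$ depends only on $d(x,p)$.  By \eqref{eq:spheres}, the
symmetric matrix $F$ acts on $\mathcal N$ as a scalar $\kappa$, so
$GF=\kappa G$.  Since $x=\lambda^{-1}\sum_yG_{xy}\,y$, linearity gives
\[
   R_x=\lambda^{-1}\sum_p(GF)_{xp}\,p\otimes p
      =\frac{\kappa}{\lambda}\sum_p\ip xp\,p\otimes p.
\]
Thus $\Phi(a,b,c)=(\kappa/\lambda)\sum_p\ip ap\ip bp\ip cp$, which is
symmetric.
\end{proof}

\begin{lemma}[Point subalgebras]\label{lem:subalgebra}
For every point $x$, the space $V_x$ is a subalgebra.  If
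$h\in V_x\cap x^\perp$, then
\begin{equation}
       \Phi(h)=-\frac{s^3}{s+1}\sum_{u\in\Gamma_1(x)}\ip hu^3.
                                                          \label{eq:local-cubic}
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{eq:R} and \eqref{eq:dist2} give
\begin{equation}
 u*v=
 \begin{cases}
   (s-s^2)u,&u=v,\\
   s(u+v),&d(u,v)=1,\\
   -u-v-\dfrac{s+1}{s}\,m,&d(u,v)=2,
 \end{cases}                                              \label{eq:table}
\end{equation}
where $m$ is the common neighbour in the last case.  Hence the product of
two points of $\{x\}\cup\Gamma_1(x)$ lies in $V_x$.

Let $h\in V_{x,M}$ and $u\in\Gamma_1(x)$.  We have $R_xh=sh$.  If
$u\notin M$, then $h\in H_u$ by \eqref{eq:line}, and so
$u_x*h=-h+h=0$.  Different summands $V_{x,M}$ therefore annihilate each
other, and it suffices to prove \eqref{eq:local-cubic} for
$h\in V_{x,M}$.  If $u\in M$, then $h\in V_u$, and
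\[
                  u_x*h=(s+1)h-s^2\ip uh\,u.
\]
Substitute $h=\frac{s}{s+1}\sum_{u\in M\setminus\{x\}}\ip hu\,u_x$ in the
first argument of $\Phi$.  Since the coefficients $\ip hu$ sum to zero,
the result is \eqref{eq:local-cubic}.
\end{proof}

\begin{lemma}[Recovery of the points]\label{lem:recovery}
Let $y\in L$.  On the sphere $\|h\|^2=1-s^{-2}$ in $W_{y,L}$, the
function $\Phi(h)$ attains its minimum exactly at the vectors $v_y$ with
$v\in\Delta(y,L)$.
\end{lemma}

\begin{proof}
First maximize $\sum\xi_i^3$ over the $\xi\in\R^s$ with $\sum\xi_i=0$ and
$\sum\xi_i^2=1$.  At a critical point all coordinates satisfy one
quadratic equation, so they take two values.  If the positive value
occurs $k$ times, then
\[
                 \sum_i\xi_i^3=\frac{s-2k}{\sqrt{sk(s-k)}}.
\]
This is largest exactly for $k=1$, and is then positive because $s\geq3$.

For a line $M\ne L$ through $y$, the map
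$h\mapsto(\ip hv)_{v\in M\setminus\{y\}}$ is a similarity from $V_{y,M}$
onto the hyperplane $\sum\xi_i=0$.  By \eqref{eq:local-gram}, it sends
the vectors $v_y$ to the directions with $k=1$.  Write
$h=\sum_Mh_M$ according to \eqref{eq:Vx}.  Equation
\eqref{eq:local-cubic} gives a constant $c>0$ with
\[
              -\Phi(h)\leq c\sum_M\|h_M\|^3\leq c\|h\|^3.
\]
For $h\ne0$, equality holds throughout exactly when a single $h_M$ is
nonzero and this component is a positive multiple of some $v_y$.
\end{proof}

\section{Transports and regular lines}\label{sec:transport}

\subsection{The transport isometries}

Each line through $x$ decomposes $H_x$ by \eqref{eq:line}.  The next
lemma compares two of these decompositions.

\begin{lemma}\label{lem:isoclinic}
Let $L,M$ be distinct lines through $x$, and let
$y\in L\setminus\{x\}$ and $u\in M\setminus\{x\}$.  Then
\[
   \sqrt s\,P_y:W_{u,M}\longrightarrow W_{y,L},\qquad
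   \sqrt s\,P_u:W_{y,L}\longrightarrow W_{u,M}
\]
are mutually inverse isometries.
\end{lemma}

\begin{proof}
Both spaces lie in $H_x$, so the maps have the stated targets.  Let
$h,h'\in W_{u,M}$.  Lemma~\ref{lem:subalgebra} gives $h*h'\in V_u$.  By
\eqref{eq:dist2} and the symmetry of $\Phi$,
\[
   \Phi(y,h,h')=\Phi(P_uy,h,h')=-\frac1s\Phi(x,h,h')=\frac1s\ip h{h'}.
\]
On the other hand, \eqref{eq:R} and $\ip yh=0$ give
\[
              \Phi(y,h,h')=(s+1)\ip{P_yh}{h'}-\ip h{h'}.
\]
Hence $\ip{P_yh}{P_yh'}=\ip{P_yh}{h'}=\ip h{h'}/s$.  Thus $\sqrt sP_y$ is
isometric and $P_uP_yh=h/s$.  Now interchange $u$ and $y$.
\end{proof}

\begin{definition}\label{def:transport}
Let $x,y,z$ be distinct points of a line $L$, and let
$u\in\Delta(x,L)$.  The map
\[
          \tau_u^{yz}=sP_zP_u:W_{y,L}\longrightarrow W_{z,L}
\]
is called a \emph{transport at $L$}.
\end{definition}

\begin{proposition}[Transport calculus]\label{prop:transport}
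The transport $\tau_u^{yz}$ is a bijective isometry.  It satisfies
\begin{align}
   P_u\tau_u^{yz}h&=P_uh &&(h\in W_{y,L}),                \label{eq:same-proj}\\
   \tau_u^{yz}P_yh&=P_zh &&(h\in W_{u,xu}),               \label{eq:components}\\
   \tau_u^{yz}(v_y)&=\tau_v^{xz}(u_x) &&(v\in\Delta(y,L)).\label{eq:symmetry}
\end{align}
\end{proposition}

\begin{proof}
The transport is the composite of two isometries from
Lemma~\ref{lem:isoclinic}, which also gives \eqref{eq:same-proj} and
\eqref{eq:components}.  For $h\in W_{y,L}$ and $h'\in W_{z,L}$, equation
\eqref{eq:R} gives $\Phi(x,h,h')=0$ and
$\Phi(u,h,h')=(s+1)\ip{P_uh}{h'}$.  Therefore
\begin{equation}
          \ip{\tau_u^{yz}h}{h'}=\frac{s}{s+1}\,\Phi(u_x,h,h').
                                                          \label{eq:tau-Phi}
\end{equation}
For $h=v_y$, the right side is symmetric in $u_x$ and $v_y$.  This proves
\eqref{eq:symmetry}.
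\end{proof}

By \eqref{eq:tau-Phi}, a transport is a block of a multiplication
operator, up to a scalar.  This completes part~A of the Main Theorem.

\subsection{A cubic-tensor criterion for regularity}

Two lines are \emph{opposite} if their distance in the incidence graph is
six.  Let $K$ be opposite $L$.  For $y\in L$, the point $\pi_K(y)$ is at
distance two from $y$; denote their common neighbour by $m(y)$.  The
points $\pi_K(y)$ are distinct, and $m(y)$ lies on neither $K$ nor $L$.
The \emph{trace} of $K$ on $L$ is the set of lines
\[
                    L^K=\{\,y\,m(y):y\in L\,\}.
\]
The line $L$ is \emph{distance-$2$-regular} if two different traces on
$L$ have at most one line in common \cite[Section~1.9]{VM}.

\begin{theorem}[Tensor criterion]\label{thm:criterion}
If every transport at $L$ preserves $\Phi$, then $L$ is
distance-$2$-regular.
\end{theorem}

\begin{proof}
Fix distinct $x,y,z\in L$.  Let $u\in\Delta(x,L)$ and $v\in\Delta(y,L)$.
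An isometry preserving $\Phi$ carries minima to minima.  By
Lemma~\ref{lem:recovery} and \eqref{eq:symmetry}, there is therefore a
unique point $w=w(u,v)\in\Delta(z,L)$ with
\begin{equation}
               \tau_u^{yz}(v_y)=w_z=\tau_v^{xz}(u_x).     \label{eq:w}
\end{equation}
By \eqref{eq:local-gram}, two neighbours of a point lie on the same line
through it exactly when the corresponding vectors are not orthogonal.
Since $\tau_u^{yz}$ is an isometry, the line $zw$ does not change when
$v$ moves on $yv$.  Since $\tau_v^{xz}$ is an isometry, it does not change
when $u$ moves on $xu$.  Thus $zw$ depends only on the lines $xu$ and
$yv$.

Now let $K$ be opposite $L$, and take $u=m(x)$ and $v=m(y)$.  We claim
that $w=m(z)$.  Put $p=\pi_K(x)$ and $p'=\pi_K(y)$.  Since $p\in V_u$,
equations \eqref{eq:same-proj} and \eqref{eq:w} give
$\ip p{w_z}=\ip p{v_y}$.  Both $y$ and $z$ are at distance three from
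$p$, so $\ip pw=\ip pv$.  The path $p,p',v$ shows that $d(p,v)=2$.  Hence
$d(p,w)=2$ by \eqref{eq:gram}.  The second equality in \eqref{eq:w} gives
$d(p',w)=2$ in the same way.

Two different points of $K$ are thus at distance two from $w$, so $w$ is
collinear with $\pi_K(w)$.  As $w$ is also collinear with $z$, it follows
that $\pi_K(w)=\pi_K(z)$ and $w=m(z)$.

Consequently the members of $L^K$ through $x$ and $y$ determine its
member through each further point $z$ of $L$.  Two traces with two common
lines are therefore equal.
\end{proof}

\subsection{Four points on a line}

\begin{theorem}[Invariance for $s=3$]\label{thm:three}
If $s=3$, then every transport preserves $\Phi$.
\end{theorem}

\begin{proof}
Let $L=\{x,y_1,y_2,y_3\}$ and $u\in\Delta(x,L)$.  For $h\in W_{u,xu}$ put
$h_i=P_{y_i}h$.  Since $h\in H_x$, equation \eqref{eq:line} gives
$h=h_1+h_2+h_3$.  We evaluate $\Phi(h,h,h_i)$ in two ways.

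First, $h*h\in V_u$ by Lemma~\ref{lem:subalgebra}, and $P_uh_i=h/3$ by
Lemma~\ref{lem:isoclinic}.  Hence
\[
                      \Phi(h,h,h_i)=\tfrac13\Phi(h).
\]
Second, $h_j*h_j\in V_{y_j}$, and $h_k\in H_{y_j}$ for $k\ne j$.  Thus
$\Phi(h_j,h_k,h_l)=0$ whenever exactly two of the indices agree.
Expanding the first two arguments leaves
\[
              \Phi(h,h,h_i)=\Phi(h_i)+2\Phi(h_1,h_2,h_3).
\]
It follows that
\begin{equation}
              \Phi(h_i)=\tfrac13\Phi(h)-2\Phi(h_1,h_2,h_3)
                                                          \label{eq:three}
\end{equation}
is independent of $i$.  By Lemma~\ref{lem:isoclinic}, $h_i$ runs through
all of $W_{y_i,L}$ as $h$ varies.  By \eqref{eq:components}, the transport
$\tau_u^{y_iy_j}$ sends $h_i$ to $h_j$.  It therefore preserves $\Phi$.
\end{proof}

\subsection{Identification with the twisted triality hexagon}
\label{sec:identification}

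We use two published theorems.  By Ronan's theorem, a thick generalized
hexagon all of whose points are distance-$2$-regular is Moufang
\cite{Ronan}; see also \cite[Section~6.3]{VM}.  The Moufang property is
self-dual, so the same holds with lines in place of points.  By the
classification of finite Moufang hexagons, such a hexagon is, up to
duality, a split Cayley hexagon of order $(q,q)$ or a twisted triality
hexagon $\T(q^3,q)$, for a prime power $q$ \cite{FS,TW}.

\begin{corollary}[Identification]\label{cor:identification}
If every transport preserves $\Phi$, then $s$ is a prime power and
$\Scal\cong\T(s,s^3)$.  In particular, every generalized hexagon of order
$(3,27)$ is isomorphic to $\T(3,27)$, and every generalized hexagon of
order $(27,3)$ is isomorphic to $\T(27,3)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:criterion}, all lines are distance-$2$-regular.  Thus
$\Scal$ is Moufang, and its order selects $\T(s,s^3)$ from the list.
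Theorem~\ref{thm:three} supplies the hypothesis for the order $(3,27)$.
The last assertion follows by duality.
\end{proof}

This proves part~C of the Main Theorem and one implication of part~B.

\begin{corollary}\label{cor:graphs}
Each of the intersection arrays
\[
        \{84,81,81;\,1,1,28\},\qquad \{108,81,81;\,1,1,4\}
\]
belongs to exactly one distance-regular graph, up to isomorphism.  The
two graphs have $26572$ and $186004$ vertices.
\end{corollary}

\begin{proof}
A distance-regular graph with array $\{s(t+1),st,st;1,1,t+1\}$ is the
collinearity graph of a generalized hexagon of order $(s,t)$, whose lines
are the maximal cliques \cite[Section~6.5]{BCN}.  The two arrays
correspond to the orders $(3,27)$ and $(27,3)$.
\end{proof}

\begin{remark}
For $s\geq4$, the last term of \eqref{eq:three} is replaced by a sum over
the triples of indices containing $i$.  This sum may depend on $i$, so the
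proof of Theorem~\ref{thm:three} does not extend as it stands.  The next
section measures the obstruction.
\end{remark}

\section{Traces and the quintic inequality}\label{sec:traces}

\subsection{A summation identity}

Fix a point $u$.  Put $X=\Gamma_3(u)$, $n=t+1$, and $r=s^2-s+1$, so that
$n=(s+1)r$.  For $p,p'\in X$ define
\[
   \tilde p=p-P_up\in H_u,\qquad
   Y=Y(p,p')=\frac{|u^p\cap u^{p'}|-s^2-1}{s}.
\]
By \eqref{eq:PL} and \eqref{eq:Vx},
\begin{equation}
             P_up=-s^{-3}u+s^{-2}\sum_{x\in u^p}x_u.      \label{eq:Pup}
\end{equation}
Equation \eqref{eq:local-gram} then gives
\begin{equation}
             \ip{P_up}{p'}=s^{-4}\bigl(1+(s+1)Y\bigr).    \label{eq:PY}
\end{equation}

\begin{lemma}\label{lem:near}
Fix $p\in X$.  The points $p'\in X$ with $d(p,p')\leq2$ are as follows,
where $m$ is the common neighbour in the last two rows:
\begin{equation}
\begin{array}{l|c|c|c}
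 &\#p'&Y&s^3\ip p{p'}+1\\ \hline
 p'=p&1&s^2-s&n\\
 d(p,p')=1&n(s-1)&-s&1-s^2\\
 d(p,p')=2,\ m\notin X&ns(t-1)&0&s+1\\
 d(p,p')=2,\ m\in X&nt(s-1)^2&1&s+1
\end{array}                                               \label{eq:near}
\end{equation}
\end{lemma}

\begin{proof}
A line meeting $X$ has one point in $\Gamma_2(u)$ and $s$ points in $X$.
A point of $\Gamma_2(u)$ lies on $t$ such lines.  This gives the
multiplicities, and the last column is \eqref{eq:gram}.

The value of $Y$ in the first row follows from $|u^p|=n$.  For the other
rows, \eqref{eq:R} and \eqref{eq:PY} give
\[
   \Phi(u,p,p')=(s+1)s^{-4}\bigl(1+(s+1)Y\bigr)-\ip p{p'}-s^{-4}.
\]
By \eqref{eq:table}, the left side equals $-2s^{-2}$ if $d(p,p')=1$, and
$2s^{-3}-\frac{s+1}{s}\ip um$ if $d(p,p')=2$.  The first case gives
$Y=-s$.  The second gives $(s+1)Y=s-s^3\ip um$, where $\ip um$ is $s^{-2}$
or $-s^{-3}$.
\end{proof}

For a polynomial $f$ put
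\begin{align*}
 B(f)&=s^{-18}\sum_{p,p'\in X}f(Y),\qquad
 D(f)=\frac{s^{-14}}{s+1}\sum_{p,p'\in X}f(Y)\ip{\tilde p}{\tilde p'},\\
 \Lambda(f)&=f(s^2-s)-(s+1)(s-1)^2f(-s)\\
           &\qquad+s(s+1)(t-1)f(0)+t(s+1)(s-1)^2f(1).
\end{align*}

\begin{proposition}[Summation identity]\label{prop:summation}
For every polynomial $f$,
\begin{equation}
              B\bigl((Y+1)f\bigr)+D(f)=rs^{-8}\Lambda(f). \label{eq:summation}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:PY},
\[
     \ip p{p'}+s^{-3}=(s+1)s^{-4}(Y+1)+\ip{\tilde p}{\tilde p'}.
\]
Multiply by $f(Y)$ and sum over $p,p'\in X$.  The left side vanishes when
$d(p,p')=3$, so its sum is $s^9\cdot ns^{-3}\Lambda(f)$ by
\eqref{eq:near}.  Division by $(s+1)s^{14}$ gives \eqref{eq:summation}.
\end{proof}

\subsection{Positivity and the fifth moment}

We apply \eqref{eq:summation} to the Krawtchouk polynomials, following
Delsarte's method~\cite{Delsarte}.  For a line $M$ through $u$ and
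$p\in X$, put
\[
        e_M(p)=\frac{s}{\sqrt{s+1}}\,\pi_M(p)_u\in V_{u,M}.
\]
By \eqref{eq:local-gram}, $\xi_M=\ip{e_M(p)}{e_M(p')}$ equals $s-1$ if
the two traces agree on $M$, and $-1$ otherwise.  Define
\[
   E_j(p)=\bigoplus_{|J|=j}\ \bigotimes_{M\in J}e_M(p),\qquad
   K_j=\ip{E_j(p)}{E_j(p')}=\sum_{|J|=j}\ \prod_{M\in J}\xi_M,
\]
where $J$ runs through the $j$-sets of lines through $u$.  Then $K_0=1$
and $K_1=s^2Y+s-1$.  From $\xi_M^2=(s-2)\xi_M+s-1$ we obtain, with
$K_{-1}=0$,
\begin{equation}
   K_1K_j=(j+1)K_{j+1}+j(s-2)K_j+(s-1)(n-j+1)K_{j-1}.     \label{eq:recurrence}
\end{equation}
Thus $K_j$ is a polynomial in $Y$ with leading term $s^{2j}Y^j/j!$.  The
numbers $B_j=B(K_j)$ and $D_j=D(K_j)$ are nonnegative, since
\begin{equation}
   B_j=s^{-18}\Bigl\|\sum_{p\in X}E_j(p)\Bigr\|^2,\qquad
   D_j=\frac{s^{-14}}{s+1}
        \Bigl\|\sum_{p\in X}E_j(p)\otimes\tilde p\Bigr\|^2.
                                                          \label{eq:norms}
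\end{equation}

The constants and the coordinates of $e_M(p)$ span all functions of
$\pi_M(p)$.  Consequently every function on $X$ that depends on at most
four of the points $\pi_M(p)$ is a linear combination of coordinates of
$E_0(p),\dots,E_4(p)$.

\begin{theorem}[Quintic identity]\label{thm:quintic}
We have $B_1=\dots=B_4=0$ and $D_0=\dots=D_3=0$.  In particular the traces
at $u$ form an orthogonal array of strength four: any four pairwise
noncollinear neighbours of $u$ belong to $u^p$ for exactly $s^5$ points
$p\in X$.  Moreover
\begin{align}
   5B_5+s^2D_4&=\frac32\binom{s^3+1}{3}\binom{s-1}{3},    \label{eq:B5}\\
   \sum_{p,p'\in X}Q\bigl(|u^p\cap u^{p'}|\bigr)&=24s^{15}D_4\geq0,
                                                          \label{eq:Q}
\end{align}
where $Q$ is the polynomial in the Main Theorem.
\end{theorem}

\begin{proof}
Since $s^2(Y+1)=K_1+r$, equations \eqref{eq:summation} and
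\eqref{eq:recurrence} give
\begin{multline}
   (j+1)B_{j+1}+\bigl(r+j(s-2)\bigr)B_j+(s-1)(n-j+1)B_{j-1}\\
        +s^2D_j=rs^{-6}\Lambda(K_j).                      \label{eq:system}
\end{multline}
Appendix~\ref{app:values} shows that
\begin{equation}
\begin{gathered}
   \Lambda(K_0)=s^6,\qquad \Lambda(K_1)=s^6(s^2-1),\qquad
   \Lambda(K_2)=\Lambda(K_3)=0,\\
   24\,\Lambda(K_4)=s^9(s+1)(s^3-1)(s-1)(s-2)(s-3).
\end{gathered}                                            \label{eq:values}
\end{equation}
For $j=2,3$, the left side of \eqref{eq:system} is a sum of nonnegative
terms and the right side is zero.  Hence $B_1,\dots,B_4$, $D_2$, and $D_3$
vanish.  Since $B_0=1$, the cases $j=0,1$ now give $D_0=D_1=0$.  The case
$j=4$ is \eqref{eq:B5}.  The vanishing of $\sum_pE_j(p)$ for
$1\leq j\leq4$ says that any four of the points $\pi_M(p)$ are jointly
uniformly distributed, which is the assertion on orthogonal arrays.

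Finally take $f=(Y+s)\,Y\,(Y-1)(Y-s^2+s)$.  Then $\Lambda(f)=0$, and
$D(f)=24s^{-8}D_4$ because $D$ vanishes on polynomials of degree at most
three.  Substituting $a=sY+s^2+1$ gives $Q(a)=-s^5(Y+1)f$.  Thus
\eqref{eq:Q} follows from \eqref{eq:summation}.
\end{proof}

\subsection{The case of equality}

\begin{theorem}[Equality]\label{thm:equality}
The following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $D_4=0$ at every point $u$.
\item Every transport preserves $\Phi$.
\item $s$ is a prime power and $\Scal\cong\T(s,s^3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a).  Consider a transport $\tau_u^{yz}$ at $L$, with
$u\in\Delta(x,L)$, and put $M=xu$.  By Theorem~\ref{thm:quintic} and
\eqref{eq:norms},
\begin{equation}
                      \sum_{p\in X}F(p)\,\tilde p=0       \label{eq:vanishing}
\end{equation}
whenever $F$ is a sum of functions, each depending on at most four points
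of the trace $u^p$.  Let $h\in W_{u,M}$.  By \eqref{eq:Pup}, $\ip hp$ is a
sum of functions of single points of the trace.  Thus
\eqref{eq:vanishing} applies to
\[
   F(p)=\begin{cases}\ip hp^3,&\pi_M(p)=x,\\0,&\text{otherwise.}\end{cases}
\]
The vector $y-z$ lies in $W_{x,M}\subseteq H_u$, so
$\ip{\tilde p}{y-z}=\ip p{y-z}$.

The points $p\in X$ with $\pi_M(p)=x$ are the points of $\Gamma_2(x)$
whose common neighbour with $x$ is not on $M$.  They include
$\Delta(y,L)$ and $\Delta(z,L)$.  For such a point, $\ip p{y-z}$ equals
$-(s+1)/s^2$ on $\Delta(y,L)$, equals $(s+1)/s^2$ on $\Delta(z,L)$, and
vanishes otherwise.  Pairing \eqref{eq:vanishing} with $y-z$ therefore
gives
\[
        \sum_{p\in\Delta(y,L)}\ip hp^3=\sum_{p\in\Delta(z,L)}\ip hp^3.
\]
By \eqref{eq:local-cubic}, this is $\Phi(P_yh)=\Phi(P_zh)$.  Equation
\eqref{eq:components} now gives (b).

Corollary~\ref{cor:identification} shows that (b) implies (c).

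Assume (c), and let $Z$ be the long root group of central elations with
centre $u$ \cite{TW,VM}.  It fixes $u$ and all its neighbours.  For each
$x\in\Gamma_1(u)$ and each line $L\ne xu$ through $x$, it fixes $L$ and is
transitive on $L\setminus\{x\}$.  The group acts on $V$ by isometries.
The vectors $y_x$ with $y\in L\setminus\{x\}$ form a $Z$-orbit with sum
zero, and these orbits span $H_u$ by \eqref{eq:line}.  Hence $Z$ fixes no
nonzero vector of $H_u$.  Points of $X$ in the same $Z$-orbit have the
same trace, so $\sum_pF(p)\tilde p$ is fixed by $Z$ for every function $F$
of the trace.  All these sums therefore vanish, and $D_4=0$.
\end{proof}

Together with Theorem~\ref{thm:quintic}, this completes parts B and~D of
the Main Theorem.

\begin{corollary}\label{cor:gaps}
If $\Scal$ is not a dual twisted triality hexagon, then two traces at
some point meet in $a$ points, where
\[
   a=0,\qquad s^2-s+1<a<s^2+1,\qquad\text{or}\qquad s^2+s+1<a<s^3+1.
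\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:equality}, the sum \eqref{eq:Q} is positive at some
point.  The listed values are the integers $a$ with $0\leq a\leq s^3+1$
and $Q(a)>0$.
\end{proof}

\begin{remark}[A second proof for $s=3$]
The right side of \eqref{eq:B5} vanishes for $s=3$.  Hence $D_4=0$ at
every point, and Theorem~\ref{thm:equality} gives
Theorem~\ref{thm:three} again.  For $s\geq4$, equation \eqref{eq:B5} gives
\[
             B_5\leq\frac3{10}\binom{s^3+1}{3}\binom{s-1}{3}.
\]
Showing that every extremal hexagon is a dual twisted triality hexagon is
thus equivalent to proving the opposite inequality at every point.
\end{remark}

\appendix

\section{Evaluation of the functional $\Lambda$}\label{app:values}

We prove \eqref{eq:values}.  The definition gives
\[
   \Lambda(1)=1+(s+1)(t-1)\bigl((s-1)^2+s\bigr)=1+(t+1)(t-1)=s^6.
\]
For $k\geq1$ it gives
$\Lambda(Y^k)=s^k(s-1)^k+(s+1)(s-1)^2\bigl(s^3-(-s)^k\bigr)$, so
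\begin{equation}
\begin{aligned}
   \Lambda(Y)&=s^5(s-1),&
   \Lambda(Y^3)&=s^3(s-1)^2(3s+1),\\
   \Lambda(Y^2)&=s^4(s-1)^2,\qquad&
   \Lambda(Y^4)&=s^3(s-1)^3(s^2-2s-1).
\end{aligned}                                             \label{eq:moments}
\end{equation}
Put $b=3s^3-3s^2+s-3$.  The recurrence \eqref{eq:recurrence} yields
\begin{align*}
   K_1&=s^2Y+s-1,\\
  2K_2&=s^3\bigl(sY^2+Y-(s-1)\bigr),\\
  6K_3&=s^3\bigl(s^3Y^3+3sY^2-bY-(s^2-1)\bigr).
\end{align*}
Substituting \eqref{eq:moments}, we find $\Lambda(K_1)=s^6(s^2-1)$ and
\begin{align*}
  2\Lambda(K_2)&=s^8(s-1)\bigl((s-1)+1-s\bigr)=0,\\
  6\Lambda(K_3)&=s^8(s-1)\bigl(s(s-1)(3s+1)+3(s-1)-b-s(s+1)\bigr)=0.
\end{align*}
By \eqref{eq:recurrence}, $4K_4-s^2YK_3$ is a linear combination of $K_2$
and $K_3$.  Therefore
\begin{align*}
 24\,\Lambda(K_4)
  &=s^2\Lambda(Y\cdot6K_3)\\
  &=s^9(s-1)^2\bigl(s^2(s-1)(s^2-2s-1)+3(3s+1)-b-s(s+1)\bigr)\\
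  &=s^9(s-1)^2\bigl(s^5-3s^4-2s^3+3s^2+7s+6\bigr)\\
  &=s^9(s-1)^2(s+1)(s^2+s+1)(s-2)(s-3).
\end{align*}
This is the last formula in \eqref{eq:values}.

\end{document}
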